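\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\pp{\partial}
\def\na{\nabla}
\def\LL{\mathcal L}
\def\TT{\mathbf T}
\def\RR{\mathbf R}
\def\ZZ{\mathbf Z}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Thin layers without vertical dissipation]{Global regularity for the 3D Navier--Stokes and MHD equations in thin layers without vertical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical global regularity theorems for large 3D flows in thin domains rely on viscosity across the layer. This paper shows that horizontal viscosity is enough. For the 3D Navier--Stokes equations, and for the MHD equations with equal viscosity and magnetic diffusivity, large smooth data in a shallow rectangular basin generate global smooth solutions. The admissible depth depends only on the maximum of the data. It involves neither their derivatives nor the vertical dissipation, which may be zero. A pointwise bound of the same kind is also obtained for the hydrostatic MHD equations.
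\end{abstract}

\maketitle

\section{Introduction}

The question studied here is whether large classical solutions of the 3D incompressible Navier--Stokes and MHD equations stay smooth in a thin layer when there is no dissipation across the layer. The equations are
\begin{align}
& u_t+u\cdot\na_3u=-\na_3p+\Delta u+\kappa\,u_{zz}+b\cdot\na_3b,\label{ueq}\\
& b_t+u\cdot\na_3b=\Delta b+\kappa\,b_{zz}+b\cdot\na_3u,\label{beq}\\
& \na_3\cdot u=\na_3\cdot b=0,\label{div}
\end{align}
where $u$ is the velocity, $b$ the magnetic field, $p$ the total pressure and $\kappa\ge0$ a parameter. The Navier--Stokes equations are the case $b=0$. The space variables range over
$$
(x,z)\in\Omega_\ep=\TT^2\times(\RR/2\pi\ep\ZZ),\qquad \TT=\RR/2\pi\ZZ,\qquad 0<\ep\le1 .
$$
The operators $\na$, $\dv$ and $\Delta$ act on the horizontal variable $x$ only, while $\na_3=(\na,\pp_z)$ and $\Delta_3=\Delta+\pp_z^2$. In these units $\ep$ is the aspect ratio and the size of $u$ is the horizontal Reynolds number.

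Boundary conditions are imposed through symmetries, which the equations preserve. For a vector field $(v,w)$ with horizontal part $v$ and vertical part $w$, these are
\begin{align}
& v(x,-z)=v(x,z),\qquad\ \ w(x,-z)=-w(x,z),\label{R}\\
& v(-x,z)=-v(x,z),\qquad w(-x,z)=w(x,z).\label{H}
\end{align}
Condition (\ref{R}) describes a layer with a rigid lid and a flat bottom. Flows in the basin $(0,\pi)^2\times(0,\pi\ep)$ with impermeable, stress-free, perfectly conducting walls satisfy both conditions after reflection across the walls.

When $\kappa=1$ or $\kappa=\ep^2$, large data are known to give global solutions if $\ep$ is small (see \cite{RS}, \cite{LT}, \cite{DL}). For $\kappa\ll\ep^2$ the available results cover bounded time intervals, and $\ep$ has to be small in terms of Sobolev norms of the data. We obtain global regularity for every $\kappa\ge0$, under a condition that involves only the maximum of the data.

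\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $\kappa\ge0$ and $M\ge1$. Let $u_0,b_0\in C^\infty(\Omega_\ep)$ be divergence free and satisfy (\ref{R}), (\ref{H}) and $\|u_0\|_\infty+\|b_0\|_\infty\le M$. If
\begin{equation}\label{small}
\ep\le\exp\big(-e^{C_0M^2}\big),
\end{equation}
then (\ref{ueq})--(\ref{div}) has a unique global smooth solution with these data, and
\begin{equation}\label{bound}
\|u(t)\|_\infty+\|b(t)\|_\infty\le\exp\big(e^{C_0M^2}\big)
\end{equation}
for all $t\ge0$. If (\ref{H}) is dropped, the same conclusions hold on $[0,T]$ for any $T\ge1$, with $e^{C_0M^2}$ replaced by $\sqrt T\,e^{C_0M^2}$ in (\ref{small}) and (\ref{bound}).
\end{theorem}

To our knowledge the theorem is new already for $b=0$. The data may oscillate arbitrarily fast in every direction. They need not be close to a two-dimensional field, and their vertical components may be as large as the horizontal ones. The symmetry (\ref{H}) is used only to make the energy decay exponentially. We do not know whether it can be omitted from the global statement, and we do not claim that (\ref{small}) is sharp. When $b\neq0$, the equality of the viscosity and the magnetic diffusivity is essential to the proof.

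We also treat the limit $\ep\to0$, in which (\ref{ueq})--(\ref{div}) become the hydrostatic MHD equations. Theorem \ref{hydro} below constructs global smooth solutions of that system and bounds them pointwise in terms of the maximum of the data, with or without vertical dissipation.

Large solutions of the isotropic Navier--Stokes equations in thin domains were found by Raugel and Sell \cite{RS}. Their results were extended by Temam and Ziane \cite{TZ}, Iftimie \cite{If}, and Kukavica and Ziane \cite{KZ}, among others. In these works vertical viscosity damps the $z$-dependent part of the flow at the rate $\ep^{-2}$, and nothing of the kind happens when $\kappa=0$. For $\kappa=0$, global solutions are known for data that are small in anisotropic spaces, for rapidly rotating fluids, and for data varying slowly in $z$ (see \cite{CDGG}, \cite{Pa}, \cite{GY}).

The closest results come from the hydrostatic approximation. Cao and Titi \cite{CT} proved global regularity for the viscous primitive equations, and Cao, Li and Titi \cite{CLT} removed the vertical viscosity. For $\kappa=\ep^2$, comparison with the hydrostatic solution gives global solutions in thin layers, as shown by Li and Titi \cite{LT} and, with a magnetic field, by Du and Li \cite{DL}. For $\kappa=\ep^\alpha$ with $\alpha>2$, Li, Titi and Yuan \cite{LTY} obtained strong solutions on $[0,T]$ for well prepared data, provided that $\ep$ is small in terms of $T$ and the $H^2$-norm of the rescaled data. Zhang and Liu \cite{ZL} gave an MHD version; see also \cite{FGH}. As pointed out in \cite{LTY}, the dependence on $T$ is inherited from the bounds available for the limit system.

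The proof of Theorem \ref{main} makes no comparison with a hydrostatic solution. Its basis is that the vertical average of a positive solution of the adjoint drift-diffusion equation solves a two-dimensional parabolic equation, however rough the drift is in $z$. This gives a maximum principle for forces in $L^4_xL^\infty_z$. After the response of the heat equation to the pressure has been subtracted, the remaining force can be estimated in that space without vertical derivatives of the solution. These two devices are analytic counterparts of Krylov's estimate \cite{Kr} and Zvonkin's transformation \cite{Zv}. They take the place of the bounds on the growth of $L^r$-norms as $r\to\infty$ that are used in \cite{CLT} and, for the 2D MHD equations with horizontal dissipation, by Li and Ye \cite{LY}.

Two sections follow. Section \ref{s2} proves Theorem \ref{main}, and Section \ref{s3} deals with the hydrostatic equations. All spatial integrals are taken with respect to the normalized Lebesgue measure, and $\|h\|_r$ is the corresponding $L^r$-norm. The vertical average of $h$ is $\overline h$, and
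$$
\|h\|_Y=\Big\|\sup_z|h(\cdot,z)|\Big\|_{L^4(\TT^2)} .
$$
Unless stated otherwise, $C$, $c$ and $C_j$ are positive absolute constants. In particular they do not depend on $\ep$ or $\kappa$.

\section{Thin layers with horizontal dissipation}\label{s2}

The proof of Theorem \ref{main} has two parts. The first, and main, part is a bound for the maximum of the solution, obtained by a continuity argument. The second shows that this bound controls all derivatives. We begin with the linear tools.

\subsection{Three lemmas}

The letters $k$, $l$, $K$ denote dyadic numbers $1,2,4,\dots$, and $(\xi,\eta)\in\ZZ^2\times\ep^{-1}\ZZ$ are the Fourier variables. Fix a smooth function $\phi$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $S_K$ be the multiplier with symbol $\phi(\xi/K)$, and set $P_k=S_k-S_{k/2}$ for $k\ge2$. Besides Bernstein's inequalities in $x$, we use two standard facts about the heat semigroup (see e.g. \cite{BCD}). For functions on $\TT^2$,
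\begin{equation}\label{heat}
\|\na^je^{t\Delta}h\|_{r_2}\le C\,t^{-\frac j2-\frac1{r_1}+\frac1{r_2}}\|h\|_{r_1},\qquad 0<t\le1,\quad j=0,1,\quad r_1\le r_2 .
\end{equation}
Next, write $\LL=\Delta+\kappa\pp_z^2$. If the horizontal spectrum of $h$ lies in $k/2\le|\xi|\le2k$, then
\begin{equation}\label{heatk}
\|e^{t\LL}h\|_X\le Ce^{-ck^2t}\|h\|_X,\qquad X=L^r\ \text{ or }\ X=Y .
\end{equation}
Indeed, on such functions $e^{t\Delta}$ is a convolution in $x$ with a kernel of $L^1$-norm at most $Ce^{-ck^2t}$, and $e^{t\kappa\pp_z^2}$ is a contraction on $X$.

\begin{lemma}\label{max}
Let $Z=(v,w)$ be smooth and divergence free on $\Omega_\ep\times[t_0,t_1]$, with $|v|\le A$ and $A\ge1$. If a smooth vector-valued function $\theta$ solves
$$
\theta_t+Z\cdot\na_3\theta-\LL\theta=F_1+F_2,
$$
then
\begin{multline*}
\|\theta(t_1)\|_\infty\le\|\theta(t_0)\|_\infty+\int_{t_0}^{t_1}\|F_1\|_\infty\,dt\\
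+CA^{\frac12}\int_{t_0}^{t_1}\|F_2\|_Y\,dt+CA^{-\frac12}\Big(\int_{t_0}^{t_1}\|F_2\|_Y^2\,dt\Big)^{\frac12}.
\end{multline*}
\end{lemma}

\begin{proof}
Let $\psi$ solve $\psi_t+Z\cdot\na_3\psi+\LL\psi=0$ backward from $t_1$, where $\psi(t_1)$ is smooth, nonnegative and of integral one. Then $\psi(t)$ has the same three properties for all $t\in[t_0,t_1]$, and
\begin{equation}\label{dual}
\int\theta\psi\,\Big|_{t=t_1}=\int\theta\psi\,\Big|_{t=t_0}+\int_{t_0}^{t_1}\!\!\int(F_1+F_2)\,\psi\,dt .
\end{equation}
The vertical average $\rho(\tau)=\overline\psi(t_1-\tau)$ satisfies
$$
\rho_\tau-\Delta\rho=\dv\overline{v\psi},\qquad|\overline{v\psi}|\le A\rho,\qquad\|\rho\|_1=1 .
$$
Let $0<\tau_0\le1$. For $0\le\sigma<\tau\le\sigma+\tau_0$, Duhamel's formula and (\ref{heat}) give
$$
\|\rho(\tau)\|_{4/3}\le C(\tau-\sigma)^{-\frac14}+CA\int_\sigma^\tau(\tau-s)^{-\frac12}\|\rho(s)\|_{4/3}\,ds .
$$
The supremum $\Gamma$ of $(\tau-\sigma)^{1/4}\|\rho(\tau)\|_{4/3}$ over these $\tau$ thus obeys $\Gamma\le C+CA\tau_0^{1/2}\Gamma$. With $\tau_0=cA^{-2}$ we get $\Gamma\le C$. Taking $\sigma=\max\{0,\tau-\tau_0\}$, we find
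$$
\|\rho(\tau)\|_{4/3}\le C\max\{\tau^{-\frac14},A^{\frac12}\}.
$$
Moreover $|\int F_2\psi|\le\|F_2\|_Y\|\overline\psi\|_{4/3}$. Insert these bounds in (\ref{dual}), use the Cauchy--Schwarz inequality on the times with $t_1-t\le A^{-2}$, and take the supremum over $\psi(t_1)$.
\end{proof}

The second lemma concerns the pressure. For $k\ge2$, let $Q_k$ stand for any finite sum of (possibly matrix-valued) multipliers with symbols
\begin{equation}\label{symb}
\chi(\xi/k)\,\frac{k^2}{|\xi|^2+\eta^2}\qquad\text{or}\qquad\chi(\xi/k)\,\frac{k\eta}{|\xi|^2+\eta^2},
\end{equation}
where $\chi$ is smooth, supported in $1/2\le|\xi|\le2$, and independent of $k$ and $\ep$. Only finitely many $\chi$ will occur, and $Q_k$ may change from line to line. We write $Q_k^0$ when all the symbols are of the first kind. Thus $\na Q_k=kQ_k$ and $\na_3Q_k^0=kQ_k$.

\begin{lemma}\label{mult}
For every smooth $h$ on $\Omega_\ep$,
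\begin{align}
\|Q_kh\|_\infty+k^{-1}\|\na_3Q_kh\|_\infty&\le C\|h\|_\infty,\label{m1}\\
\|Q_kh\|_\infty&\le Ck^{\frac32}\|h\|_2,\label{m2}\\
\|Q_kh\|_Y&\le Ck^{-\frac14}\|h\|_\infty^{\frac12}\|\na h\|_2^{\frac12}.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
On $\RR^3$ the multipliers (\ref{symb}) have kernels $k^3\Theta(kx,kz)$, where the Fourier transform of $\Theta$ in $x$ is
$$
\frac{\chi(\xi)}{2|\xi|}\,e^{-|\xi||z|}\qquad\text{or}\qquad\frac i2\,\mathrm{sgn}(z)\,\chi(\xi)\,e^{-|\xi||z|}.
$$
Hence $|\Theta|\le C(1+|x|)^{-3}e^{-|z|/4}$, and $Q_k$ is bounded on $L^\infty$. Since $\eta^2/(|\xi|^2+\eta^2)=1-|\xi|^2/(|\xi|^2+\eta^2)$, the operator $k^{-1}\na_3Q_k$ is the sum of a $Q_k$ and a multiplier $\chi(\xi/k)$. This proves (\ref{m1}).

The symbols (\ref{symb}) are bounded by $Ck/(k+|\eta|)$, and
$$
\sum_{\eta\in\ep^{-1}\ZZ}\frac{k^2}{(k+|\eta|)^2}\le C(1+\ep k)\le Ck .
$$
The Cauchy--Schwarz inequality in $(\xi,\eta)$ gives (\ref{m2}). If $h_\eta(x)$ are the vertical Fourier coefficients of $h$, the same inequality in $\eta$ gives
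$$
\Big\|\sup_z|Q_kh|\Big\|_{L^2(\TT^2)}\le C\sum_\eta\frac{k}{k+|\eta|}\,k^{-1}\|\na h_\eta\|_{2}\le Ck^{-\frac12}\|\na h\|_2 .
$$
Interpolation with (\ref{m1}) yields (\ref{m3}).
\end{proof}

The third lemma is a known type of trilinear inequality, in which different factors are differentiated in different directions. See Cao and Wu \cite{CW} for the planar form and \cite{CLT} for related forms in three dimensions.

\begin{lemma}\label{tri}
For functions of $(x,\zeta)\in\TT^3$, set $[h]=\|h\|_2^{1/2}(\|h\|_2+\|\na h\|_2)^{1/2}$. Then
$$
\int|h_1h_2h_3|\le C\big(\|\overline{h_1}\|_2+\|\pp_\zeta h_1\|_2\big)\,[h_2]\,[h_3].
$$
\end{lemma}

\begin{proof}
Place $h_1$ in $L^\infty_\zeta L^2_x$ and $h_2$, $h_3$ in $L^2_\zeta L^4_x$. The first norm is at most $\|\overline{h_1}\|_2+C\|\pp_\zeta h_1\|_2$. Ladyzhenskaya's inequality on $\TT^2$, followed by the Cauchy--Schwarz inequality in $\zeta$, bounds the other two by $C[h_2]$ and $C[h_3]$.
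\end{proof}

\subsection{The energy and the pressure}

Until the proof of Theorem \ref{main}, $(u,b)$ is a smooth solution on $[0,T]$ that satisfies (\ref{R}), with $\|u_0\|_\infty+\|b_0\|_\infty\le M$ and $M\ge1$. We put $\Lambda=1$ if (\ref{H}) is assumed. Otherwise $\Lambda$ is any number with $\Lambda\ge\max\{1,\sqrt T\}$.

The Els\"asser fields $Z^\pm=u\pm b=(v^\pm,w^\pm)$ solve
\begin{equation}\label{els}
\pp_tZ^\pm+Z^\mp\cdot\na_3Z^\pm-\LL Z^\pm=-\na_3p,\qquad\pp_zw^\pm=-\dv v^\pm .
\end{equation}
For integers $n$ with $0\le n<T$, set
$$
D=\|\na Z^+\|_2+\|\na Z^-\|_2,\qquad I_n=[n,n+1]\cap[0,T],\qquad d_n=\|D\|_{L^2(I_n)} .
$$
The energy inequality $\frac d{dt}\|Z^\pm\|_2^2+2\|\na Z^\pm\|_2^2\le0$ implies
\begin{equation}\label{energy}
\int_0^TD^2\,dt\le2M^2,\qquad\int_0^TD\,dt\le CM\Lambda,\qquad\sum_nd_n^{1/9}\le CM\Lambda^2 .
\end{equation}
Without (\ref{H}), the last two bounds follow from the first. With (\ref{H}), the horizontal mean of $v^\pm$ vanishes at every height. So does that of $w^\pm$, because it is independent of $z$ and odd in $z$. Poincar\'e's inequality on $\TT^2$ then gives $d_n\le\sqrt2Me^{-n}$, and (\ref{energy}) holds with $\Lambda=1$.

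The pressure, normalized to have mean zero, satisfies
\begin{equation}\label{pres}
-\Delta_3p=\dv\dv(v^+\otimes v^-)+\pp_zg,
\end{equation}
where, by the divergence condition,
\begin{equation}\label{g}
g=\dv(v^+w^-+v^-w^+)+\pp_z(w^+w^-)=v^+\cdot\na w^-+v^-\cdot\na w^+ .
\end{equation}
We split $p=\overline p+q$. With $f=v^+\otimes v^--\overline{v^+\otimes v^-}$,
\begin{equation}\label{pq}
\overline p=(-\Delta)^{-1}\dv\dv\overline{v^+\otimes v^-},\qquad q=(-\Delta_3)^{-1}(\dv\dv f+\pp_zg).
\end{equation}
Accordingly $v^\pm=\theta^\pm+y^\pm$, where $\theta^\pm$ and $y^\pm$ are the smooth solutions of the linear problems
\begin{align}
(\pp_t+Z^\mp\cdot\na_3-\LL)\,\theta^\pm&=-\na\overline p,&\theta^\pm(0)&=v^\pm(0),\label{theq}\\
(\pp_t+Z^\mp\cdot\na_3-\LL)\,y^\pm&=-\na q,&y^\pm(0)&=0.\label{yeq}
\end{align}
The next two subsections work under the hypothesis
\begin{equation}\label{boot}
\|Z^\pm(t)\|_\infty\le N\ \text{ on }[0,T],\qquad N\ge M,\qquad\ep N^3\le\tfrac12 .
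\end{equation}
It implies
\begin{equation}\label{fg}
\|f\|_\infty\le CN^2,\qquad\|\na f\|_2+\|g\|_2\le CND,\qquad d_n\le\sqrt2N,\qquad\ep d_n\le1 .
\end{equation}

\subsection{{\it A priori} bounds for $\|w^\pm\|_\infty$}

The pressure cancels the vertical transport of the vertical components, so these can be estimated from the heat equation alone.

\begin{proposition}\label{pw}
If (\ref{boot}) holds, then for $k\ge2$ and $0\le t_0\le t\le T$,
\begin{equation}\label{wk}
\big\|P_kw^\pm(t)-e^{(t-t_0)\LL}P_kw^\pm(t_0)\big\|_\infty\le CN^2k^{-1},
\end{equation}
and $\|w^\pm(t)\|_\infty\le CM$.
\end{proposition}

\begin{proof}
Since $g$ has mean zero, $\pp_z^2(-\Delta_3)^{-1}g=-g-\Delta(-\Delta_3)^{-1}g$. By (\ref{els}), (\ref{pres}) and the first formula in (\ref{g}),
$$
(\pp_t-\LL)w^\pm=\dv(v^\pm w^\mp)-\pp_z(-\Delta_3)^{-1}\dv\dv(v^+\otimes v^-)+\Delta(-\Delta_3)^{-1}g .
$$
After $P_k$ is applied, the last two terms have the form $kQ_k(Z^+\otimes Z^-)$, again by the first formula in (\ref{g}). Hence $\|(\pp_t-\LL)P_kw^\pm\|_\infty\le CkN^2$, and (\ref{wk}) follows from (\ref{heatk}).

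Summing (\ref{wk}) over $k>K$ with $t_0=0$ gives $\|(1-S_K)w^\pm\|_\infty\le CM+CN^2/K$. Because $w^\pm$ vanishes at $z=0$,
$$
\|S_Kw^\pm\|_\infty\le\pi\ep\|S_K\dv v^\pm\|_\infty\le C\ep KN .
$$
It remains to choose $K\in[N^2,2N^2)$.
\end{proof}

\subsection{{\it A priori} bounds for $\|y^\pm\|_\infty$}

We now show that the non-hydrostatic pressure $q$ has a small pointwise effect, even though $\na q$ is not controlled in $L^\infty$.

\begin{proposition}\label{py}
If (\ref{boot}) holds, then $\|y^\pm(t)\|_\infty\le CN^6\Lambda^2\ep^{1/9}$ on $[0,T]$.
\end{proposition}

\begin{proof}
We work on one interval $I_n$ and write $s=t-n\in(0,1]$. For a dyadic number $K$ to be chosen, (\ref{pq}) gives
$$
\na q=\na S_Kq+\sum_{k>K}\big(kQ_k^0f+Q_kg\big).
$$
The Fourier coefficients of $q$ vanish for $\eta=0$. For $\eta\neq0$ they are at most $(|\widehat{\dv f}|+|\widehat g|)/|\eta|$. Since $\sum_{\eta\ne0}\eta^{-2}\le C\ep^2$, the Cauchy--Schwarz inequality and (\ref{fg}) yield
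\begin{equation}\label{low}
\|\na S_Kq\|_\infty\le C\ep K^2ND .
\end{equation}

For $k>K$ we use the second formula in (\ref{g}) and split $g=g_k^\flat+g_k^\sharp$, where
$$
g_k^\flat=v^+\cdot\na S_{k^4}w^-+v^-\cdot\na S_{k^4}w^+ .
$$
By (\ref{wk}) with $t_0=n$, we have $\|P_lw^\pm\|_\infty\le CNe^{-cl^2s}+CN^2/l$. Therefore
\begin{align*}
\|\na S_{k^4}w^\pm\|_\infty&\le CN+C\sum_{2\le l\le k^4}\big(Nle^{-cl^2s}+N^2\big)\le CN^2\big(s^{-\frac12}+\ln k\big),\\
\|(1-S_{k^4})w^\pm\|_\infty&\le C\sum_{l>k^4}\big(N(l^2s)^{-\frac14}+N^2l^{-1}\big)\le CN^2k^{-2}s^{-\frac14}.
\end{align*}
The first line gives
\begin{equation}\label{flat}
\|g_k^\flat\|_{L^{4/3}(I_n;L^\infty)}\le CN^3\ln k .
\end{equation}
The function $g_k^\sharp$ is the sum of the two terms $\dv(v^\pm h^\mp)-h^\mp\dv v^\pm$, where $h^\mp=(1-S_{k^4})w^\mp$. We apply (\ref{m1}) to the first part of each term and (\ref{m2}) to the second, and obtain
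$$
\|Q_kg_k^\sharp\|_\infty\le C\big(kN+k^{\frac32}D\big)N^2k^{-2}s^{-\frac14}.
$$
Consequently
\begin{equation}\label{sharp}
\sum_{k>K}\int_{I_n}\|Q_kg_k^\sharp\|_\infty\,dt\le CN^3K^{-\frac12}.
\end{equation}

The rest of the force is removed by a corrector. Let $G=\sum_{k>K}G_k$, where
$$
(\pp_t-\LL)G_k=-kQ_k^0f-Q_kg_k^\flat,\qquad G_k(n)=0 .
$$
As $Z^\pm$ are smooth, $g_k^\flat$ and $g_k^\sharp$ are bounded in every Sobolev space uniformly in $k$. All the series here therefore converge together with their derivatives. We estimate $G_k$ by (\ref{heatk}) and Young's convolution inequality in time, noting that $e^{-ck^2t}$ has norm $Ck^{-2/r}$ in $L^r(0,\infty)$. By (\ref{m1}) and (\ref{flat}),
$$
\sup_{I_n}\|G_k\|_\infty\le CN^2k^{-1}+Ck^{-\frac12}N^3\ln k .
$$
For the gradient we use $\na_3Q_k^0=kQ_k$, together with (\ref{m3}) and (\ref{fg}):
\begin{align*}
\|\na_3G_k\|_{L^2(I_n;Y)}&\le C\|Q_kf\|_{L^2(I_n;Y)}+Ck\cdot k^{-\frac32}\|g_k^\flat\|_{L^{4/3}(I_n;L^\infty)}\\
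&\le Ck^{-\frac14}N^{\frac32}d_n^{\frac12}+Ck^{-\frac12}N^3\ln k .
\end{align*}
Summation over $k>K$ leads to
\begin{equation}\label{G}
\sup_{I_n}\|G\|_\infty+\|\na_3G\|_{L^2(I_n;Y)}\le CN^3K^{-\frac14}.
\end{equation}

The difference $y^\pm-G$ satisfies the equation of Lemma \ref{max} with $Z=Z^\mp$, $A=N$ and
$$
F_1=-\na S_Kq-\sum_{k>K}Q_kg_k^\sharp,\qquad F_2=-Z^\mp\cdot\na_3G .
$$
From (\ref{low}), (\ref{sharp}) and (\ref{G}) we conclude that, for $t\in I_n$,
$$
\|y^\pm(t)\|_\infty\le\|y^\pm(n)\|_\infty+CN^5\big(\ep d_nK^2+K^{-\frac14}\big).
$$
Since $\ep d_n\le1$, we may take $K$ comparable to $(\ep d_n)^{-4/9}$, or let $K\to\infty$ if $d_n=0$. The last term is then at most $CN^5(\ep d_n)^{1/9}$. Adding over $n$ and using (\ref{energy}) finishes the proof.
\end{proof}

\subsection{{\it A priori} bounds for the vertical average of $|v^\pm|^2$}

The gradient of $\overline p$ contains products $v^\pm\na v^\mp$. These are not controlled by the dissipation in an $L^r$-estimate, which only pairs each field with its own gradient. We control them by bounding the energy of every vertical column. The first step is an $L^8$-estimate which, following Cao and Titi \cite{CT}, exploits the fact that $\overline p$ does not depend on $z$.

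\begin{proposition}\label{pcol}
Suppose that $\|y^\pm\|_\infty\le1$ on $[0,T]$. There is a constant $C_1$ such that, with $R=e^{C_1M^2}$, we have $\overline{|v^\pm|^2}\le R^2$ on $\TT^2\times[0,T]$. In particular,
\begin{equation}\label{pbar}
\|\na\overline p\|_2\le CRD,\qquad\|P_k\overline p\|_\infty\le CR^2 .
\end{equation}
\end{proposition}

\begin{proof}
At a fixed height write $v^\pm=a^\pm+\widetilde v^\pm$, where $a^\pm$ is the horizontal mean. For mean-zero functions on $\TT^2$ we have the Gagliardo--Nirenberg inequalities $\|h\|_{16}^2\le C\|h\|_8\|\na h\|_2$ and $\|h\|_8\le C\|\na h\|_2$. Applied to $\widetilde v^\pm$, they give
$$
\|v^+\otimes v^--a^+\otimes a^-\|_{L^8_x}\le C\big(\|v^+\|_{L^8_x}+\|v^-\|_{L^8_x}\big)\big(\|\na v^+\|_{L^2_x}+\|\na v^-\|_{L^2_x}\big).
$$
The term $a^+\otimes a^-$ does not contribute to $\overline p$. Set $X=1+\|\theta^+\|_8^8+\|\theta^-\|_8^8$, so that $\|v^\pm\|_8\le2X^{1/8}$. Averaging in $z$ and using the boundedness of the Riesz transforms on $\TT^2$, we find
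\begin{equation}\label{p8}
\|\overline p\|_8\le CX^{\frac18}D,\qquad\|\overline p\|_4\le CX^{\frac14}.
\end{equation}
Let $\theta=\theta^\pm$. Testing (\ref{theq}) with $|\theta|^6\theta$ gives
\begin{align*}
\frac18\frac d{dt}\|\theta\|_8^8+\int|\theta|^6|\na\theta|^2&\le C\int|\overline p|\,|\theta|^6|\na\theta|\\
&\le\int|\theta|^6|\na\theta|^2+C\|\overline p\|_8^2\|\theta\|_8^6 .
\end{align*}
Thus $X'\le CD^2X$, and (\ref{energy}) shows that $X\le e^{CM^2}$.

Next, (\ref{theq}) implies the pointwise inequality
\begin{align*}
(\pp_t+Z^\mp\cdot\na_3-\LL)|\theta|^2&\le-2|\na\theta|^2-2\dv(\overline p\,\theta)+2\overline p\dv\theta\\
&\le-2\dv(\overline p\,\theta)+\overline p^{\,2}.
\end{align*}
The column energy $\mathcal E=\overline{|\theta|^2}$ therefore satisfies, on $\TT^2$,
$$
\mathcal E_t-\Delta\mathcal E\le-\dv\Phi+\overline p^{\,2},\qquad\Phi=\overline{|\theta|^2v^\mp}+2\overline p\,\overline\theta .
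$$
By (\ref{p8}), $\|\Phi\|_{8/3}+\|\overline p^{\,2}\|_2\le CX$. With $t_0=\max\{0,t-1\}$, the comparison principle and (\ref{heat}) yield
$$
\|\mathcal E(t)\|_\infty\le\|e^{(t-t_0)\Delta}\mathcal E(t_0)\|_\infty+C\int_{t_0}^t\big((t-s)^{-\frac78}+(t-s)^{-\frac12}\big)X(s)\,ds .
$$
The first term on the right is at most $M^2$ if $t\le1$, and at most $C\|\mathcal E(t-1)\|_1\le CX(t-1)$ if $t>1$. Hence $\mathcal E\le e^{CM^2}$, which proves the first claim. The Cauchy--Schwarz inequality in $z$ now gives
$$
\big\|\overline{v^+\otimes v^-}\big\|_\infty\le R^2,\qquad\big\|\na\overline{v^+\otimes v^-}\big\|_2\le CRD,
$$
and (\ref{pbar}) follows from (\ref{pq}).
\end{proof}

\subsection{{\it A priori} bounds for $\|v^\pm\|_\infty$}

This step shows that every doubling of the maximum uses up a definite amount of $\int D\,dt$.

\begin{proposition}\label{pv}
If $\|y^\pm\|_\infty\le1$ on $[0,T]$, then $\|v^\pm(t)\|_\infty\le\exp(\Lambda e^{C_2M^2})$ on $[0,T]$.
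\end{proposition}

\begin{proof}
Let $\mu(t)=\max_\pm\|\theta^\pm(t)\|_\infty$. Suppose that $\mu\le K$ on $[t_0,t_1]$, where $K\ge R$ is dyadic. Then $|v^\pm|\le2K$ on this interval. Let $G=G(x,t)$ solve
$$
G_t-\Delta G=-\na(1-S_K)\overline p,\qquad G(t_0)=0 .
$$
By (\ref{pbar}) and Bernstein's inequalities,
$$
\|\na S_K\overline p\|_\infty\le CKRD,\qquad\|\na P_k\overline p\|_\infty\le CkR^2,\qquad\|\na^2P_k\overline p\|_4\le Ck^{\frac32}RD .
$$
We apply (\ref{heatk}) to each $P_k\overline p$ and sum over $k>K$. For $r=1,2$, this gives
$$
\|G\|_\infty\le CR^2K^{-1}\le CR,\qquad\|\na G\|_{L^r(t_0,t_1;L^4)}\le CK^{-\frac12}R\,\|D\|_{L^r(t_0,t_1)} .
$$
Since $G$ does not depend on $z$, Lemma \ref{max} applies to $\theta^\pm-G$ with $A=2K$, $F_1=-\na S_K\overline p$ and $F_2=-v^\mp\cdot\na G$. Here $\|F_2\|_Y\le2K\|\na G\|_4$. Using $\|D\|_{L^2}\le\sqrt2M$, we arrive at
\begin{equation}\label{double}
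\mu(t_1)\le\mu(t_0)+C_3RM+C_3KR\int_{t_0}^{t_1}D\,dt
\end{equation}
for some $C_3\ge1$.

Let $K_0$ be the least dyadic number with $K_0\ge4C_3RM$, so that $\mu(0)<K_0$. Suppose that $\mu$ reaches $2^JK_0$ on $[0,T]$. For $0\le j\le J$, let $\tau_j$ be the first time at which $\mu=2^jK_0$. Inequality (\ref{double}) on $[\tau_{j-1},\tau_j]$, with $K=2^jK_0$, implies
$$
\frac K2\le\frac K4+C_3KR\int_{\tau_{j-1}}^{\tau_j}D\,dt .
$$
Each of these integrals is therefore at least $1/(4C_3R)$, and (\ref{energy}) forces $J\le CRM\Lambda$. It follows that $\mu\le2^{CRM\Lambda+1}K_0$. As $R=e^{C_1M^2}$ and $\|v^\pm\|_\infty\le\mu+1$, the proposition is proved.
\end{proof}

\subsection{{\it A priori} bounds in $H^m$}

Bounded solutions remain smooth. For use in Section \ref{s3} we prove this uniformly in $\ep$. Put $z=\ep\zeta$, and regard $Z=(Z^+,Z^-)$ as a function of $(x,\zeta)\in\TT^3$. With $W^\pm=w^\pm/\ep$,
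\begin{equation}\label{resc}
Z^\mp\cdot\na_3=v^\mp\cdot\na+W^\mp\pp_\zeta,\qquad\pp_\zeta W^\pm=-\dv v^\pm,\qquad\overline{W^\pm}=0 .
\end{equation}
As in \cite{CLT}, the vertical derivative is estimated first.

\begin{proposition}\label{pH}
If $\|Z^\pm\|_\infty\le N$ on $[0,T]$, then for every integer $m\ge1$ the quantity $\sup_{[0,T]}\|Z\|_{H^m(\TT^3)}$ is bounded in terms of $m$ and of upper bounds for $N$, $T$ and $\|Z(0)\|_{H^m(\TT^3)}$. The bound does not depend on $\ep$ or $\kappa$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $m$. We differentiate (\ref{els}) and test with the same derivative of $Z^\pm$. The pressure and the leading transport term drop out, and the term with $\kappa$ has a good sign.

For the derivative $\pp_\zeta$, the terms that remain are
$$
-\int(\pp_\zeta v^\mp\cdot\na Z^\pm)\cdot\pp_\zeta Z^\pm+\int(\dv v^\mp)\,|\pp_\zeta Z^\pm|^2 .
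$$
After an integration by parts in $x$, both are bounded by $CN\|\pp_\zeta Z\|_2\|\na\pp_\zeta Z\|_2$. Thus
$$
\frac d{dt}\|\pp_\zeta Z\|_2^2+\|\na\pp_\zeta Z\|_2^2\le CN^2\|\pp_\zeta Z\|_2^2 .
$$
This bounds $\pp_\zeta Z$ in $L^\infty_tL^2$ and $\na\pp_\zeta Z$ in $L^2_tL^2$, and hence $\int_0^T[\pp_\zeta Z]^4dt$.

For a horizontal derivative $\pp$, the remaining terms are
$$
-\int(\pp v^\mp\cdot\na Z^\pm)\cdot\pp Z^\pm-\int\pp W^\mp\,\pp_\zeta Z^\pm\cdot\pp Z^\pm .
$$
Integration by parts bounds the first by $CN\|\na Z\|_2\|\na^2Z\|_2$. By Lemma \ref{tri}, (\ref{resc}) and Poincar\'e's inequality on $\TT^2$, the second is at most $C[\pp_\zeta Z]\,\|\na Z\|_2^{1/2}\|\na^2Z\|_2^{3/2}$. Therefore
$$
\frac d{dt}\|\na Z\|_2^2+\|\na^2Z\|_2^2\le C\big(N^2+[\pp_\zeta Z]^4\big)\|\na Z\|_2^2 .
$$
Set $E_j=\|Z\|_{H^j}^2$ and $B_j=E_j+\|\na Z\|_{H^j}^2$. We have now bounded $\sup E_1$ and $\int_0^TB_1\,dt$.

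Let $m\ge2$. For $|\alpha|\le m$, the remaining terms are multiples of
$$
\int(\pp^\beta v^\mp\cdot\na\pp^{\alpha-\beta}Z^\pm)\cdot\pp^\alpha Z^\pm\qquad\text{and}\qquad\int\pp^\beta W^\mp\,\pp_\zeta\pp^{\alpha-\beta}Z^\pm\cdot\pp^\alpha Z^\pm,
$$
with $0\ne\beta\le\alpha$. Apply Lemma \ref{tri} with $h_1=\na\pp^{\alpha-\beta}Z^\pm$ in the first integral and with $h_1=\pp^\beta W^\mp$ in the second. In view of (\ref{resc}), each integral is at most
$$
CB_i^{\frac12}(E_jB_j)^{\frac14}(E_mB_m)^{\frac14},\qquad i+j=m+1,\quad1\le i,j\le m,
$$
where $j=|\beta|$ in the first case and $i=|\beta|$ in the second. If $j=m$, this is at most $C(B_{m-1}E_mB_m)^{1/2}$. If $j<m$, it is at most $C(E_{m-1}B_{m-1}E_m)^{1/4}B_m^{3/4}$. Young's inequality gives
$$
\frac{dE_m}{dt}+B_m\le C(1+E_{m-1})(1+B_{m-1})E_m .
$$
Gronwall's inequality and induction on $m$ complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

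We now combine the preceding bounds.

\begin{proof}[Proof of Theorem \ref{main}]
The energy method gives a unique smooth solution on a maximal interval $[0,T^*)$, and its $H^3$-norm is unbounded if $T^*<\infty$. (See \cite[Chapter 3]{MB}. The argument is the same for (\ref{els}), since $\LL$ only contributes terms of good sign.) By uniqueness, the solution keeps the symmetries of the data.

Let $\Lambda=1$ and $T=\infty$ in the first part of the theorem, and $\Lambda=\sqrt T$ in the second. Set
$$
N=\exp\big(\Lambda e^{C_4M^2}\big).
$$
Here $C_4$ is so large that $M\le N/2$, and that the bounds for $\|w^\pm\|_\infty$ and $\|v^\pm\|_\infty$ in Propositions \ref{pw} and \ref{pv} add up to at most $N/2$. Note that $\Lambda\le N$. For any fixed $c>0$, the hypothesis $\ep\le\exp(-\Lambda e^{C_0M^2})$ implies $\ep\le cN^{-72}$ once $C_0\ge C_4$ is large enough. We choose $c$ so that $\ep N^3\le1/2$ and the bound in Proposition \ref{py} is at most $1$.

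Suppose that $\|Z^\pm\|_\infty\le N$ on $[0,T']$, where $T'<T^*$ and $T'\le T$. Then (\ref{boot}) holds on this interval, and Proposition \ref{py} gives $\|y^\pm\|_\infty\le1$. Propositions \ref{pw} and \ref{pv} then give $\|Z^\pm\|_\infty\le N/2$ on $[0,T']$. By continuity, this improved bound holds on all of $[0,T^*)\cap[0,T]$.

If $T^*$ were finite and at most $T$, Proposition \ref{pH} would bound the $H^3$-norm on $[0,T^*)$, which is impossible. Finally, $\|u\|_\infty+\|b\|_\infty\le\|Z^+\|_\infty+\|Z^-\|_\infty\le N$, and this gives the stated bound.
\end{proof}

\section{The hydrostatic MHD equations}\label{s3}

This section concerns the limit of (\ref{els}) as $\ep\to0$ with $\kappa=\kappa_0\ep^2$ and $\kappa_0\ge0$. The unknowns are two horizontal fields $V^\pm(x,\zeta,t)$ on $\TT^3$ and a pressure $\Pi(x,t)$, and the equations are
\begin{equation}\label{hyd}
\begin{gathered}
\pp_tV^\pm+V^\mp\cdot\na V^\pm+W^\mp\pp_\zeta V^\pm+\na\Pi=\Delta V^\pm+\kappa_0\pp_\zeta^2V^\pm,\\
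W^\pm=-\int_0^\zeta\dv V^\pm\,d\zeta',\qquad\dv\overline{V^\pm}=0 .
\end{gathered}
\end{equation}
For $V^+=V^-$ these are the primitive equations, whose global regularity is due to \cite{CT} and \cite{CLT}. Global strong solutions in the magnetic case are treated in \cite{DL} for $\kappa_0>0$ and in \cite{ZL} for $\kappa_0=0$. The new point in the following theorem is the bound (\ref{hb}). The proof does not use those results.

\begin{theorem}\label{hydro}
Let $\kappa_0\ge0$ and $M\ge1$. Let $V_0^\pm\in C^\infty(\TT^3)$ be even in $\zeta$, with $\dv\overline{V_0^\pm}=0$ and $\|V_0^\pm\|_\infty\le M$. Then (\ref{hyd}) has a unique global smooth solution $V^\pm$ with these data, and for every $T\ge1$,
\begin{equation}\label{hb}
\sup_{0\le t\le T}\|V^\pm(t)\|_\infty\le\exp\big(\sqrt T\,e^{9C_0M^2}\big).
\end{equation}
If $V_0^\pm$ are odd in $x$, the factor $\sqrt T$ can be omitted.
\end{theorem}

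\begin{proof}
We start with a stability estimate. Let $V^\pm$ and $\widetilde V^\pm$ be smooth solutions of (\ref{hyd}) with forces $F$ and $\widetilde F$ added on the right, and let $\delta^\pm=V^\pm-\widetilde V^\pm$. When the difference of the equations is tested with $\delta^\pm$, the pressures drop out because $\dv\overline{\delta^\pm}=0$. The transport terms leave
$$
\int\big(\delta^\mp\cdot\na\widetilde V^\pm+(W^\mp-\widetilde W^\mp)\,\pp_\zeta\widetilde V^\pm\big)\cdot\delta^\pm .
$$
Since $\|W^\mp-\widetilde W^\mp\|_2\le C\|\na\delta^\mp\|_2$, the pair $\delta=(\delta^+,\delta^-)$ obeys
\begin{equation}\label{stab}
\frac d{dt}\|\delta\|_2^2\le C\big(1+\|\widetilde V\|_{C^1}^2\big)\|\delta\|_2^2+C\|F-\widetilde F\|_2^2 .
\end{equation}
In particular, smooth solutions of (\ref{hyd}) are unique.

For existence, fix $T\ge1$ and consider (\ref{els}) with $\kappa=\kappa_0\ep^2$ and
$$
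Z^\pm(x,z,0)=(V_0^\pm,\ep W_0^\pm)(x,z/\ep),\qquad W_0^\pm=-\int_0^\zeta\dv V_0^\pm\,d\zeta' .
$$
These data are smooth and divergence free. They satisfy (\ref{R}), and also (\ref{H}) if $V_0^\pm$ are odd in $x$. For small $\ep$, Theorem \ref{main} applies on $[0,T]$ with $3M$ in place of $M$. The horizontal components $v_\ep^\pm$ of the solution thus obey the bound (\ref{hb}), without the factor $\sqrt T$ in the odd case. By Proposition \ref{pH} they are bounded in $L^\infty(0,T;H^m(\TT^3))$ for every $m$, uniformly in $\ep$. By (\ref{resc}), so are $W_\ep^\pm$.

The fields $v_\ep^\pm$ solve (\ref{hyd}) with $\Pi=\overline p$ and the force $-\na q$. In the variable $\zeta$, (\ref{pq}) reads
$$
q=\ep^2(-\ep^2\Delta-\pp_\zeta^2)^{-1}\Big(\dv\dv f+\pp_\zeta\big(v_\ep^+\cdot\na W_\ep^-+v_\ep^-\cdot\na W_\ep^+\big)\Big).
$$
The function in the large parentheses has zero vertical average, so $q=O(\ep^2)$ in $L^\infty(0,T;H^m)$ for every $m$. Estimate (\ref{stab}) now shows that
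$$
\sup_{[0,T]}\|v_\ep^\pm-v_{\ep'}^\pm\|_2=O(\ep^2+\ep'^2).
$$
By interpolation, $v_\ep^\pm$ converges in $C([0,T];H^m)$ for every $m$, and so does $\overline p$. The limit is a smooth solution of (\ref{hyd}) on $[0,T]$ with the stated bound. Since $T$ is arbitrary and solutions are unique, Theorem \ref{hydro} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CLT} C. Cao, J. Li and E.S. Titi, Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion, {\it Comm. Pure Appl. Math.} {\bf 69} (2016), 1492--1531.

\bibitem{CT} C. Cao and E.S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics, {\it Ann. of Math.} {\bf 166} (2007), 245--267.

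\bibitem{CW} C. Cao and J. Wu, Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion, {\it Adv. Math.} {\bf 226} (2011), 1803--1822.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, Fluids with anisotropic viscosity, {\it M2AN Math. Model. Numer. Anal.} {\bf 34} (2000), 315--335.

\bibitem{DL} L. Du and D. Li, The primitive equations with magnetic field approximation of the 3D MHD equations, arXiv:2208.01985.

\bibitem{FGH} K. Furukawa, Y. Giga, M. Hieber, A. Hussein, T. Kashiwabara and M. Wrona, The three limits of the hydrostatic approximation, arXiv:2312.03418.

\bibitem{GY} I. Gallagher and A. Yotopoulos, Large, global solutions to the three-dimensional Navier--Stokes equations without vertical viscosity, arXiv:2202.11536.

\bibitem{If} D. Iftimie, The 3D Navier--Stokes equations seen as a perturbation of the 2D Navier--Stokes equations, {\it Bull. Soc. Math. France} {\bf 127} (1999), 473--517.

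\bibitem{Kr} N.V. Krylov, {\it Controlled Diffusion Processes}, Springer, 1980.

\bibitem{KZ} I. Kukavica and M. Ziane, On the regularity of the Navier--Stokes equation in a thin periodic domain, {\it J. Differential Equations} {\bf 234} (2007), 485--506.

\bibitem{LT} J. Li and E.S. Titi, The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation, {\it J. Math. Pures Appl.} {\bf 124} (2019), 30--58.

\bibitem{LTY} J. Li, E.S. Titi and G. Yuan, The primitive equations approximation of the anisotropic horizontally viscous Navier--Stokes equations, arXiv:2106.00201.

\bibitem{LY} Q. Li and Z. Ye, Global regularity for the 2D MHD equations with horizontal dissipation and horizontal magnetic diffusion, arXiv:2612.02870.

\bibitem{MB} A.J. Majda and A.L. Bertozzi, {\it Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

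\bibitem{Pa} M. Paicu, \'Equation p\'eriodique de Navier--Stokes sans viscosit\'e dans une direction, {\it Comm. Partial Differential Equations} {\bf 30} (2005), 1107--1140.

\bibitem{RS} G. Raugel and G.R. Sell, Navier--Stokes equations on thin 3D domains. I. Global attractors and global regularity of solutions, {\it J. Amer. Math. Soc.} {\bf 6} (1993), 503--568.

\bibitem{TZ} R. Temam and M. Ziane, Navier--Stokes equations in three-dimensional thin domains with various boundary conditions, {\it Adv. Differential Equations} {\bf 1} (1996), 499--546.

\bibitem{ZL} J. Zhang and W. Liu, The horizontal magnetic primitive equations approximation of the anisotropic MHD equations in a thin 3D domain, arXiv:2308.03009.

\bibitem{Zv} A.K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, {\it Math. USSR Sbornik} {\bf 22} (1974), 129--149.

\end{thebibliography}
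\end{document}
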